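\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\integers}{\mathbb{Z}}
\newcommand{\demph}[1]{\textbf{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{examples}[thm]{Examples}

\title{Mutually Recursive Objects as Complex Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fiore and Leinster showed that, for an object satisfying one equation
$T\cong p(T)$, calculations involving subtraction can often be turned into
isomorphisms. We treat arbitrary systems of such equations, with parameters
and with no conditions on the polynomials, and determine exactly which
calculations suffice: those that never exceed the common dimension of the
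objects being compared. The resulting word problem is decidable for one
equation, but undecidable for a certain fixed system. For a relation
$p_1(x)=p_2(x)$ not of fixed-point form, it can be undecidable already with
one equation in one variable.
\end{abstract}

\paragraph*{}

Let $T$ be the set of binary trees and $L$ the set of finite lists of binary
trees, so that
\[
T\cong 1+T^2,\qquad L\cong 1+TL.
\]
If $T$ and $L$ were complex numbers then both would be inverse to $1-T$, and
so $L=T$. But no isomorphism $L\cong T$ can be assembled from the two given
ones by adding and multiplying. Now add $L$ to each side. The statement
$L+L\cong L+T$ looks no more respectable, yet this isomorphism \emph{can} be
so assembled.

Our main result separates the good conclusions from the bad in all such
situations. Informally:
\begin{quote}\itshape
Take any system of equations $x=p_x$, one for each variable $x$, where the
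$p_x$ are polynomials over $\nat$. An equation $q_1=q_2$ can be deduced from
it without subtraction if and only if $q_1$ and $q_2$ have the same dimension
and the equation can be deduced with subtraction, using only terms of at most
that dimension.
\end{quote}
The precise statement is Theorem~\ref{thm:main}. `Dimension' is meant in the
sense of Schanuel~\cite{Schanuel}. In the example $L$ has greater dimension
than $T$, and the extra copy of $L$ removes the discrepancy.

The subject goes back to a remark of Lawvere~\cite{Lawvere} and to Blass's
analysis~\cite{Blass} of the isomorphism $T^7\cong T$. Gates~\cite{Gates}
showed that, when $p(0)\neq0$, the isomorphisms of a generic solution of
$x=p(x)$ in a distributive category are governed by the rig
$\nat[x]/(x=p(x))$. Fiore and Leinster~\cite{FL} proved that subtraction can
always be eliminated in this rig, provided that $p(0)\neq 0$, that
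$\deg p\geq2$, and that $q_1$ and $q_2$ are non-constant.
Fiore~\cite{Fiore} added the linear case and so solved the word problem for
every $p$ with $p(0)\ne0$. Normal forms for particular equations are
in~\cite{Blass,GINT,BCM}. These results concern one equation in one variable.
We remove that restriction, together with all the conditions on the
polynomials.

The method of~\cite{FL} is to find a group consisting of the elements that lie
above all others. In general there are no such elements, and we use instead a
weak form of cancellation, \emph{separativity}, studied by Ara, Goodearl,
O'Meara and Pardo~\cite{AGOP}. The closest earlier result of this kind that we
know is the theorem of Ara, Moreno and Pardo~\cite{AMP} that graph monoids are
separative. It applies to a single equation, where each monomial can be
rewritten in at most one way. In a system, a monomial can be rewritten at any
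of its variables, and the graph presentation is lost. Brookfield's theorem on
primely generated monoids~\cite{Brookfield}, which underlies~\cite{AMP}, does
not apply directly either: the additive monoid of $\nat[a,x]/(x=2ax)$ contains
the non-negative dyadic rationals as an order ideal.

The plan is as follows. Sections~\ref{sec:rings} and~\ref{sec:rigs} reduce the
problem to one of cancellation. Section~\ref{sec:cancel} gives a criterion for
separativity, in terms of elements that act as catalysts for a whole order
ideal. The main work is in Section~\ref{sec:stable}, where we construct such
catalysts from geometric series. Section~\ref{sec:main} contains the main
theorem, a decision procedure for one equation with arbitrary parameters, and
examples. In Section~\ref{sec:limits} we disprove two natural strengthenings:
there is no decision procedure for systems, and none for a general relation
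$p_1(x)=p_2(x)$.

\section{Rings}
\label{sec:rings}

All rings and rigs (semirings) in this paper are commutative; for one variable
this is no loss. A \demph{system} is a finite set $X$ of variables together
with a polynomial $p_x\in\nat[X]$ for each $x\in X$. We read it as the family
of equations $x=p_x$. A variable with $p_x=x$ is unconstrained, and is called a
\demph{parameter}. Monomials always have coefficient $1$.

\begin{defn}
Let $q_1,q_2\in\nat[X]$. A \demph{certificate} for $q_1=q_2$ is a family of
polynomials $r_x\in\integers[X]$ such that
\[
q_1-q_2=\sum_{x\in X}r_x\cdot(x-p_x).
\]
Its \demph{terms} are the monomials occurring in the polynomials $xr_x$. If a
certificate exists, we say that $q_1=q_2$ holds \demph{ring-theoretically}.
\end{defn}

Thus the terms are the monomials to which the defining equations are applied.
The passage from complex numbers to rings is standard.

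\begin{propn}\label{propn:complex}
Suppose that the ring $\integers[X]/(x-p_x:x\in X)$ is reduced and has no
additive torsion. If $q_1$ and $q_2$ agree at every complex solution of the
system, then $q_1=q_2$ ring-theoretically.
\end{propn}
\begin{proof}
By the Nullstellensatz, a power of $q_1-q_2$ lies in the ideal generated by the
$x-p_x$ over $\mathbb{C}$, and hence, by linear algebra, over $\mathbb{Q}$. So
a non-zero integer multiple of that power vanishes in the quotient ring.
\end{proof}

\section{Rigs}
\label{sec:rigs}

Fix a system, and let $R=\nat[X]/(x=p_x:x\in X)$ be the rig that it presents.
We say that $q_1=q_2$ holds \demph{rig-theoretically} if it holds in $R$. As
explained in~\cite{FL}, this is the same as a statement about objects: in every
rig category with symmetric product, isomorphisms $T_x\cong p_x(T)$ for a
family $T=(T_x)_{x\in X}$ give rise to an isomorphism $q_1(T)\cong q_2(T)$. For
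$a,b\in R$, or in any commutative monoid, write $a\leq b$ if $a+c=b$ for some
$c$.

An \demph{elementary expansion} of a polynomial over $\nat$ replaces one copy
of a monomial $v$ by $(v/x)p_x$, where $x$ is a variable dividing $v$. Write
$f\Rightarrow g$, and call $g$ an \demph{expansion} of $f$, if $g$ is obtained
from $f$ by zero or more of these. The relation $\Rightarrow$ is compatible
with sums and products, so the equivalence relation that it generates is
equality in $R$.

\begin{lemma}\label{lemma:confluence}
Two polynomials are equal in $R$ if and only if they have a common expansion.
\end{lemma}
\begin{proof}
Let $\sigma$ be the endomorphism of $\nat[X]$ sending each $x$ to $p_x$. Then
$f\Rightarrow\sigma f$ for all $f$. For an elementary expansion from $f=h+xw$
to $g=h+p_xw$, we have
\[
g\ \Rightarrow\ \sigma h+p_x\,\sigma w\ =\ \sigma f\ \Rightarrow\ \sigma g.
\]
So $\sigma$ preserves $\Rightarrow$, and by induction, if $f\Rightarrow g$ in
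$k$ steps then $g\Rightarrow\sigma^kf$. Any two expansions of $f$ therefore
have a common expansion. It follows that having a common expansion is an
equivalence relation.
\end{proof}

A \demph{refinement monoid} is a commutative monoid in which $a+b=0$ implies
$a=b=0$, and in which, whenever $a_1+a_2=b_1+b_2$, there are $c_{ij}$ with
$a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$.

\begin{cor}
$(R,+)$ is a refinement monoid.
\end{cor}
\begin{proof}
An expansion of $f_1+f_2$ is the sum of an expansion of $f_1$ and one of $f_2$,
and the only expansion of $0$ is $0$. So by Lemma~\ref{lemma:confluence}, both
properties are inherited from $\nat[X]$. (The same argument is used for graph
monoids in~\cite{AMP}.)
\end{proof}

It is useful to follow one monomial at a time. Write each $p_x$ as a sum of
monomials, with repetitions. Each summand is a \demph{rule} $e$, with
\demph{head} $x_e=x$ and with \demph{body} $u_e$ the summand itself; repeated
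summands count as different rules. A \demph{step} by $e$ takes a monomial $v$
divisible by $x_e$ to $(v/x_e)u_e$. A \demph{derivation} is a finite, possibly
empty, sequence of steps, and its result is a \demph{descendant} of its
starting monomial. If $w$ is a descendant of $v$ then $w\leq v$ in $R$.

\begin{defn}
A polynomial $q$ \demph{dominates} $f$ if $f\leq Nq$ in $R$ for some
$N\in\nat$. Two polynomials have the \demph{same dimension} if each dominates
the other.
\end{defn}

Having the same dimension is the congruence on $R$ generated by $1+1=1$. So it
means that $q_1=q_2$ for every solution of the system in every rig satisfying
$1+1=1$. There is also a combinatorial description, immediate from
Lemma~\ref{lemma:confluence}:
\begin{equation}\label{eq:dominate}
\parbox{0.8\textwidth}{$q$ dominates $f$ if and only if some expansion of $f$
consists of descendants of monomials of $q$.}
\end{equation}

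The next result is the reduction to cancellation from~\cite{FL}, with attention
paid to the size of the element to be cancelled.

\begin{propn}\label{propn:certificate}
Let $q_1,q_2\in\nat[X]$.
\begin{enumerate}
\item If $q_1=q_2$ in $R$, then there is a certificate whose terms are
dominated by $q_1$.
\item If there is such a certificate, then $q_1+s=q_2+s$ in $R$ for some $s$
dominated by $q_1$.
\end{enumerate}
\end{propn}
\begin{proof}
For (1), pass from $q_1$ and $q_2$ to a common expansion. Each elementary
expansion subtracts $(v/x)(x-p_x)$ for some monomial $v\leq q_1$. For (2), write
$r_x=r_x^+-r_x^-$, where $r_x^\pm\in\nat[X]$ have no monomials in common. Then
\[
q_1+\sum_x(r_x^+p_x+r_x^-x)=q_2+\sum_x(r_x^+x+r_x^-p_x)
\]
in $\nat[X]$, and we may take $s=\sum_x(r_x^++r_x^-)x$.
\end{proof}

\section{Cancellation in refinement monoids}
\label{sec:cancel}

In this section $M$ is a refinement monoid. An \demph{order ideal} of $M$ is a
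submonoid $I$ such that $a\leq i\in I$ implies $a\in I$. The quotient $M/I$
identifies $a$ with $b$ when $a+i=b+j$ for some $i,j\in I$; the elements that
become zero are those of $I$. Both $I$ and $M/I$ are refinement monoids, and
the order ideals of $M/I$ correspond to those of $M$ containing $I$. We call
$M$ \demph{separative} if
\[
a+c=b+c,\quad c\leq a,\quad c\leq b\qquad\text{imply}\qquad a=b.
\]
Lemmas~\ref{lemma:multiples}--\ref{lemma:modulo}
and~\ref{lemma:extension}(1), and the ideas of their proofs, come
from~\cite{AGOP}. We give the arguments because we need an intermediate step as
well as the conclusion.

\begin{lemma}\label{lemma:multiples}
If $c\leq Na$ and $c\leq Nb$, then $c$ is a sum of elements each lying below
both $a$ and $b$. If also $M$ is separative and $a+c=b+c$, then $a=b$.
\end{lemma}
\begin{proof}
By refinement $c$ is a sum of elements below $a$, and each of these is a sum of
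elements below $b$. For the second statement, cancel the summands one at a
time.
\end{proof}

\begin{lemma}\label{lemma:split}
If $a+c=b+c$ with $c\leq a,b$, then we can write
\[
a=d+a',\qquad b=d+b',\qquad c=a'+c'=b'+c'
\]
with $c'\leq a',b'$.
\end{lemma}
\begin{proof}
Refinement gives the displayed equations. Since $c'\leq d+a'$, we can write
$c'=d_1+c''$ and $d=d_1+d_2$ with $c''\leq a'$. Replacing $(d,a',b',c')$ by
$(d_2,a'+d_1,b'+d_1,c'')$ preserves the equations and achieves $c'\leq a'$. Now
do the same for $b'$. This only decreases $c'$ and increases $a'$.
\end{proof}

\begin{lemma}\label{lemma:modulo}
Suppose that $M/I$ is separative. If $a+c=b+c$ with $c\leq a,b$, then $a+i=b+i$
for some $i\in I$.
\end{lemma}
\begin{proof}
In the notation of Lemma~\ref{lemma:split}, $a'$ and $b'$ are equal in $M/I$,
say $a'+j=b'+i$ with $i,j\in I$. Adding $c'$ gives $c+j=c+i$, and hence
$a+j=a+i$. Adding $d$ instead gives $a+j=b+i$.
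\end{proof}

\begin{lemma}\label{lemma:extension}
$M$ is separative under either of the following hypotheses:
\begin{enumerate}
\item $I$ and $M/I$ are separative, for some order ideal $I$;
\item every non-zero quotient $M/I$ has a non-zero separative order ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a+c=b+c$ with $c\leq a,b$. Then $a$ and $b$ generate the same order
ideal $M'$. By refinement, $M'/(M'\cap I)$ embeds in $M/I$, so it is
separative. Lemma~\ref{lemma:modulo} gives $a+i=b+i$ with $i\in M'\cap I$.
Split $i$ into summands below both $a$ and $b$. Each summand in turn can be
cancelled by Lemma~\ref{lemma:split}, since the resulting $a',b',c'$ lie in $I$
and so $a'=b'$.

(2) By Zorn's lemma there is a maximal separative order ideal. By (1) it is
$M$.
\end{proof}

Borrowing a word from Blass~\cite{Blass}, we say that $s\in M$
\demph{catalyses} an order ideal $J$ if
\[
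a+i=b+i\quad\text{implies}\quad a+s=b+s\qquad\text{for all }a,b,i\in J.
\]
The point is that the one element $s$ must work for every $i$, however large.

\begin{propn}\label{propn:criterion}
Suppose that $M/J$ is separative for every non-zero order ideal $J$. Suppose
also that for every non-zero $c\in M$ there is an $s$ with $2s\leq c$ that
catalyses some non-zero order ideal. Then $M$ is separative.
\end{propn}
\begin{proof}
We must show that $a+2c=b+2c$ implies $a+c=b+c$, and may assume that $c\ne0$.
Write $c=s+z$, where $s\leq z$ and $s$ catalyses $J\neq0$. Since $2c\leq4z$, we
have $a+4z=b+4z$. Three applications of Lemma~\ref{lemma:modulo} give
$a+z+i=b+z+i$ for some $i\in J$. By refinement,
\[
a+z=d+a',\qquad b+z=d+b',\qquad i=a'+i'=b'+i'.
\]
Here $a',b',i'\in J$, so $a'+s=b'+s$. Adding $d$ gives $a+c=b+c$.
\end{proof}

To find catalysts we use a rounding argument of the type familiar from
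Steinitz's rearrangement lemma. It shows that the catalyst needed for a
calculation depends on which relations are used, but not on how often.

\begin{lemma}\label{lemma:rounding}
Let $\phi\colon F\to M$ be a homomorphism from a free commutative monoid, and
let $\alpha_k,\beta_k$ be finitely many elements of $F$ with
$\phi(\alpha_k)=\phi(\beta_k)$. If $f,g\in F$ and
$f-g=\sum_kn_k(\alpha_k-\beta_k)$ with $n_k\in\integers$, then
\[
\phi(f)+\sum_k\phi(\alpha_k)=\phi(g)+\sum_k\phi(\alpha_k).
\]
\end{lemma}
\begin{proof}
Discarding or reversing some pairs, we may assume that every $n_k$ is positive.
Start from $f+\sum_k\beta_k$. At each of the times $t=j/n_k$
($1\leq j\leq n_k$), subtract $\alpha_k$ and add $\beta_k$; simultaneous moves
are made in any order. Just before a move of type $l$ at time $t$, the number
of moves of type $k$ already made is $tn_k-\theta_k$, where
$0\leq\theta_k\leq1$ and $\theta_l=1$. The current vector is therefore
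\[
(1-t)f+tg+\sum_k\bigl(\theta_k\alpha_k+(1-\theta_k)\beta_k\bigr),
\]
which is coordinatewise at least $\alpha_l$. So each move replaces a summand
$\alpha_l$ in $F$ by $\beta_l$, and does not change the image under $\phi$. The
process ends at $g+\sum_k\beta_k$.
\end{proof}

\section{Stable monomials}
\label{sec:stable}

We return to the rig $R$. Given a collection of rules, say that a variable $x$
\demph{leads to} $y$ along them if there is a sequence $x=y_0,\ldots,y_k=y$
($k\geq0$) in which each $y_{i+1}$ occurs in the body of one of the rules with
head $y_i$. A monomial leads to $y$ if one of its variables does. The following
lemma is due to Esparza~\cite{Esparza}.

\begin{lemma}\label{lemma:esparza}
Let $v$ be a monomial and $S$ a finite multiset of rules. The members of $S$ can
be ordered to form a derivation from $v$ if and only if
$v\prod_{e\in S}(u_e/x_e)$ has no negative exponent and $v$ leads along $S$ to
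the head of every rule in $S$.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, take a longest derivation from $v$ using a
sub-multiset of $S$, and suppose that the multiset $S'$ of unused rules is
non-empty. Let $Z$ be the set of their heads. The result of the derivation
contains no variable of $Z$, so by the condition on exponents, each variable of
$Z$ occurs in the body of a rule in $S'$. Thus, in the directed graph that $S'$
defines on $Z$, every vertex has an incoming edge. Choose a strongly connected
component $C$ with no edge entering from outside. Every vertex of $C$ lies on a
cycle.

Either $v$ contains a variable of $C$, or some rule in $S$ with head outside
$C$ has one in its body. Such a rule cannot belong to $S'$. So in either case a
variable of $C$ appears at some stage of our derivation. At that stage, insert
the rules along a simple cycle through this variable. The later stages are
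multiplied by a monomial, and we obtain a longer derivation, a contradiction.
\end{proof}

Fix an order ideal $I$ of $(R,+)$. Call a monomial \demph{dead} if it lies in
$I$, and \demph{alive} otherwise. Descendants of dead monomials are dead. For
an alive monomial $m$, let $\gen m$ be the order ideal that it generates in the
additive monoid $R/I$. By Lemma~\ref{lemma:confluence}, every element of
$\gen m$ is a sum of alive descendants of $m$.

Let $E_I(m)$ be the set of rules used in derivations from $m$ to alive
monomials. Passing to an alive descendant, or enlarging $I$, can only shrink
this set. Call $m$ \demph{stable} if $E_I(v)=E_I(m)$ for all its alive
descendants $v$. Every alive monomial has a stable descendant.

For the rest of this section, $m$ is stable and $E=E_I(m)$. An
\demph{$E$-descendant} is one obtained using only rules in $E$, and `leads to'
refers to $E$. Alive descendants of $m$ are $E$-descendants. By stability, from
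each of them there are derivations to alive monomials using every rule of $E$
as often as we please.

Let $Y$ be the set of heads of rules in $E$. If $v$ is an alive descendant of
$m$ and $x$ divides $v$, then
\begin{equation}\label{eq:live}
v=\sum_{e\in E,\ x_e=x}(v/x)u_e\qquad\text{in }R/I,
\end{equation}
as the omitted summands are dead. In particular $x\in Y$. It follows that all
$E$-descendants of $m$ are monomials in $Y$. Equation~\eqref{eq:live} also
holds for the dead ones, both sides being zero. Call a monomial \demph{full} if
it leads to every variable in $Y$.

\begin{lemma}\label{lemma:full}
The alive descendants of $m$ are exactly its full $E$-descendants. If $v$ is one
of them, there is an $N$ such that every derivation from $m$ by rules in $E$,
using each of them at least $N$ times, ends at a descendant of $v$.
\end{lemma}
\begin{proof}
Alive descendants are full, by stability. Let $v$ be a full $E$-descendant, and
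choose $N$ greater than the length of a derivation of $v$. Given a derivation as
in the statement, remove from its multiset of rules those used to derive $v$.
What remains contains every rule of $E$, so by Lemma~\ref{lemma:esparza} it can
be ordered into a derivation from $v$, with the same result. That result can be
chosen alive, so $v$ is alive.
\end{proof}

A variable in $Y$ is \demph{deterministic} if it is the head of just one rule in
$E$, and \demph{branching} otherwise. We use the same words for the rules in
$E$, according to their heads. Let $\approx$ be the equivalence relation on
monomials generated by deterministic steps. It is compatible with
multiplication. Steps at different variables commute, so $v\approx w$ if and
only if deterministic steps take $v$ and $w$ to a common monomial. This has two
consequences.
\begin{itemize}
\item[(a)] If $v$ is an $E$-descendant of $m$ and $v\approx w$, then $v\leq w$
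in $R/I$, with equality if $w$ is also an $E$-descendant of $m$. Indeed,
by~\eqref{eq:live}, deterministic steps do not change the value in $R/I$ of an
$E$-descendant of $m$.
\item[(b)] If $y$ is branching and $yv\approx yw$, then $v\approx w$. Indeed,
deterministic steps never use the factor $y$.
\end{itemize}

We next take derivations apart, as in the proof of Parikh's
theorem~\cite{Parikh}. A derivation by rules in $E$ can be drawn as a forest
labelled by variables. The roots are the factors of the starting monomial. A
node to which a rule is applied has a child for each factor of the body. The
other nodes are \emph{open}, and their product is the result. A forest is
\demph{short} if no label is repeated along a branch. A \demph{pump} is a tree
of height between $1$ and $|X|$, with a distinguished open node bearing the
same label $x$ as the root. Its result has the form $xu$, and we call $u$ its
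\demph{output}. There are finitely many pumps, and finitely many short forests
with given roots.

If a forest is not short, choose a node whose label recurs below it, as far
from its root as possible. Replace the subtree at that node by the subtree at
the recurrence. This cuts out a pump and divides the result by its output.
Repeating, we divide any derivation into a short forest and some pumps, and its
result is the result of the short forest times the outputs of the pumps.

\begin{lemma}\label{lemma:geometric}
Let $u$ be the output of a pump that uses a branching rule. Every alive
descendant $v$ of $m$ has an alive descendant $v'$ such that
\[
(1+u+\cdots+u^n)\,v'\leq v\qquad\text{in }R,\text{ for all }n\in\nat.
\]
\end{lemma}
\begin{proof}
The pump derives $xu$ from $x$. Follow this derivation as far as a branching
step, and there use a different rule of $E$ with the same head. This gives an
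$E$-descendant $h$ of $x$ with $h+xu\leq x$ in $R$. By induction,
$(1+u+\cdots+u^n)h\leq x$ for all $n$. By Lemma~\ref{lemma:full}, it now
suffices to find an $E$-descendant $w$ of $v$, divisible by $x$, such that
$v'=(w/x)h$ is full.

Let $U$ be the set of variables leading to $x$. Suppose first that every rule
in $E$ with head in $U$ has a variable of $U$ in its body. Then $h$ leads to
$x$, and any alive descendant $w$ of $v$ divisible by $x$ will do.

Otherwise, some $e\in E$ has $x_e\in U$ and has no variable of $U$ in its body.
Then $u_e$ does not lead to $x_e$. By stability, $v$ has an alive descendant
$x_ez$ such that $u_ez$ is also alive. Both are full. Since $u_ez$ leads to
$x_e$, so does $z$, and hence $z$ itself is full. Now derive a multiple of $x$
from the factor $x_e$. This turns $x_ez$ into a monomial $w$ divisible by $xz$,
and $(w/x)h$ is full.
\end{proof}

The key estimate says that sufficiently remote descendants are small, even when
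all of them are added together.

\begin{propn}\label{propn:small}
Suppose that some variable is branching. For every alive descendant $v$ of $m$
and every $K\geq1$, there is an alive descendant $v^*$ of $v$ such that
\[
K(w_1+\cdots+w_r)\leq v\qquad\text{in }R/I
\]
whenever $w_1,\ldots,w_r$ are $E$-descendants of $v^*$, no two equivalent under
$\approx$.
\end{propn}
\begin{proof}
Replacing $v$ by an alive descendant, we may assume that it is reached from $m$
by a derivation using every rule of $E$.

Consider a pump using only deterministic rules, with root $x$ and output $u$.
Let $Z$ be the set of labels on the branch from the root to the distinguished
node. Each variable of $Z$ is deterministic and has a variable of $Z$ in the
body of its rule. So once a variable of $Z$ has appeared in a derivation by
rules in $E$, one is always present. Hence every $E$-descendant $b$ of $v$
contains one. Deterministic steps take $b$ to a multiple $b'$ of $x$, and then
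to $b'u$. Therefore
\begin{equation}\label{eq:detpump}
bu\approx b'u\approx b'\approx b.
\end{equation}

Let $u_1,\ldots,u_k$ be the outputs of the remaining pumps. Applying
Lemma~\ref{lemma:geometric} twice for each and multiplying the inequalities in
$R$, we find an alive descendant $v'$ of $v$ with
\begin{equation}\label{eq:squares}
v'\prod_{j=1}^k(1+u_j+\cdots+u_j^n)^2\leq v\qquad\text{for all }n.
\end{equation}
Let $B$ be the finite set of results of short forests starting from $v'$. By
the decomposition into pumps and~\eqref{eq:detpump}, every $E$-descendant of
$v'$ is equivalent to a monomial
\[
b\,u^\nu=b\,u_1^{\nu_1}\cdots u_k^{\nu_k}\qquad(b\in B,\ \nu\in\nat^k).
\]
Short forests and pumps have bounded size. So if the descendant has a
derivation from $v'$ with sufficiently many branching steps, we can take
$\nu_1+\cdots+\nu_k\geq K|B|$. Choose an alive $v^*$ derived from $v'$ with
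that many branching steps.

Now represent each $w_i$ by such a pair $(b,\nu)$. The pairs are distinct, so
each $\nu$ occurs at most $|B|$ times. By (a), $w_i\leq bu^\nu\leq v'u^\nu$ in
$R/I$. Hence
\[
K(w_1+\cdots+w_r)\leq K|B|\sum_\nu v'u^\nu,
\]
where the sum is over the distinct vectors $\nu$ that occur. For large $n$,
multiplying out the left-hand side of~\eqref{eq:squares} produces the summand
$v'u^\nu$ with multiplicity $\prod_j(\nu_j+1)\geq K|B|$ for each of these
vectors. The result follows.
\end{proof}

\begin{propn}\label{propn:catalyst}
If some variable is branching, then every alive descendant $v$ of $m$ catalyses
a non-zero order ideal of $\gen m$. If no variable is branching, then $\gen m$
is cancellative.
\end{propn}
\begin{proof}
In the first case take $v^*$ from Proposition~\ref{propn:small}, with $K=|X|$;
in the second, put $v^*=m$. Let $F$ be the free commutative monoid on the
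$\approx$-classes of alive descendants of $v^*$. By (a), evaluation defines a
homomorphism $\phi\colon F\to R/I$. For a polynomial $f$ whose monomials are
dead or are descendants of $v^*$, define $\rho(f)\in F$ by deleting the dead
monomials and replacing the others by their classes. Then $\phi\rho(f)=f$ in
$R/I$.

An elementary expansion of a dead monomial, or at a deterministic variable,
leaves $\rho(f)$ unchanged. An elementary expansion of an alive monomial $w$ at
a branching variable $y$ replaces $\alpha=\rho(w)$ by
$\beta=\rho\bigl((w/y)p_y\bigr)$. We have $\phi(\alpha)=\phi(\beta)$, and by
(b) and (a), $\beta$ depends only on $y$ and the class of $w$. Thus each class
occurs as $\alpha$ in at most $|X|$ of these pairs $(\alpha,\beta)$.

Let $f,g,h$ be sums of alive descendants of $v^*$, with $f+h=g+h$ in $R/I$.
After dead monomials are added, the two sides have a common expansion. Hence
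$\rho(f)-\rho(g)$ is an integer combination of differences
$\alpha_k-\beta_k$, for finitely many distinct pairs of the kind just
described. If no variable is branching there are no such pairs, and $f=g$ in
$R/I$. Otherwise $\sum_k\phi(\alpha_k)\leq v$ by the choice of $v^*$, and
Lemma~\ref{lemma:rounding} gives $f+v=g+v$. So $v$ catalyses $\gen{v^*}$.
\end{proof}

\section{The Main Theorem}
\label{sec:main}

We give the result first as a cancellation law and then as a criterion for
eliminating subtraction.

\begin{thm}\label{thm:separative}
For every system, the additive monoid of $R=\nat[X]/(x=p_x:x\in X)$ is
separative.
\end{thm}
\begin{proof}
By Lemma~\ref{lemma:extension}(2), it suffices to prove that
$\gen m\subseteq R/I$ is separative for every order ideal $I$ and alive monomial
$m$. We use induction on $k=|E_I(m)|$, for all $I$ and $m$ together. Note that a
non-zero quotient of $\gen m$ is the order ideal generated by $m$ in $R/I'$, for
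some $I'\supseteq I$ not containing $m$.

Suppose first that $m$ is stable. If no variable is branching, apply
Proposition~\ref{propn:catalyst}. Otherwise we verify the two hypotheses of
Proposition~\ref{propn:criterion} for $\gen m$.

Let $J$ be a non-zero order ideal of $\gen m$. It contains an alive descendant
$v$ of $m$. A non-zero quotient of $\gen m/J$ corresponds to some $I'$
containing $v$. By Lemma~\ref{lemma:full}, derivations from $m$ to monomials
outside $I'$ cannot use all the rules of $E_I(m)$ arbitrarily often. So $m$ has
a descendant $w\notin I'$ with $E_{I'}(w)\subsetneq E_I(m)$. By induction, $w$
generates a non-zero separative order ideal of the quotient.
Lemma~\ref{lemma:extension}(2) now shows that $\gen m/J$ is separative.

Next, any non-zero $c\in\gen m$ lies above an alive descendant of $m$. By
Proposition~\ref{propn:small} with $K=2$, there is an alive descendant $s$ with
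$2s\leq c$. By Proposition~\ref{propn:catalyst}, $s$ catalyses a non-zero order
ideal. This completes the stable case.

Finally, let $m$ be arbitrary. In any non-zero quotient of $\gen m$, choose a
descendant $w$ of $m$ that is stable for the corresponding $I'$. Then
$|E_{I'}(w)|\leq k$, so $w$ generates a non-zero separative order ideal, by
induction or by the stable case. Apply Lemma~\ref{lemma:extension}(2) once
more.
\end{proof}

Any calculation uses only finitely many equations, so the theorem extends at
once to infinite systems. When every $p_x$ is linear and homogeneous, its
degree-one part is the separativity theorem of~\cite{AMP} for row-finite
graphs.

\begin{thm}\label{thm:main}
Take any system and any $q_1,q_2\in\nat[X]$. Then $q_1=q_2$ holds
rig-theoretically if and only if
\begin{enumerate}
\item $q_1$ and $q_2$ have the same dimension, and
\item there is a certificate for $q_1=q_2$ whose terms are all dominated by
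$q_1$.
\end{enumerate}
\end{thm}
\begin{proof}
The first condition is clearly necessary, and so is the second by
Proposition~\ref{propn:certificate}(1). If both hold,
Proposition~\ref{propn:certificate}(2) gives $q_1+s=q_2+s$ with $s$ dominated by
both $q_1$ and $q_2$. Cancel $s$, using Theorem~\ref{thm:separative} and
Lemma~\ref{lemma:multiples}.
\end{proof}

\begin{cor}\label{cor:top}
Suppose that $q_1$ and $q_2$ each dominate every monomial. If $q_1=q_2$
ring-theoretically then $q_1=q_2$ rig-theoretically. Under the hypothesis of
Proposition~\ref{propn:complex}, it is enough that they agree at all complex
solutions.

This applies to all non-constant $q_1$ and $q_2$ if every variable has $1$ as a
descendant, every variable leads to every other, and some $p_x$ has degree at
least two.
\end{cor}
\begin{proof}
Only the last statement needs comment. Under those hypotheses we can delete any
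factor of a monomial, change any variable into any other, and turn one variable
into two. So every monomial is a descendant of every non-constant monomial.
\end{proof}

For one variable, the last part is the main theorem of~\cite{FL}. That part can
also be reached by their method, which the general criterion cannot use
because of the lack of greatest elements.

Our other application extends Fiore's decidability theorem~\cite{Fiore} to
equations without constant term and to equations with parameters, such as those
for lists or labelled trees.

\begin{cor}\label{cor:decidable}
For any system, it is decidable whether one polynomial dominates another. If
all variables but one are parameters, it is decidable whether $q_1=q_2$
rig-theoretically.
\end{cor}
\begin{proof}
We must decide whether $q$ dominates a monomial $v$. If it does, a search will
confirm this. We claim that it does not if and only if there is a set $W$ of
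monomials, whose exponent vectors are definable in Presburger arithmetic, such
that:
\begin{itemize}
\item $W$ contains a descendant of $v$, but no descendant of a monomial of $q$;
\item if $w\in W$ and $x$ divides $w$, then some monomial of $(w/x)p_x$ lies in
$W$.
\end{itemize}
Given such a $W$, every expansion of a member of $W$ contains a member of $W$.
So by~\eqref{eq:dominate}, $q$ dominates no member of $W$, and hence does not
dominate $v$. Conversely, suppose that $v$ lies outside the order ideal $I$
generated by $q$. Take a stable descendant $m$ of $v$, and let $W$ be the set of
its alive descendants. Both conditions hold, and $W$ is definable by
Lemmas~\ref{lemma:full} and~\ref{lemma:esparza}.

By Lemma~\ref{lemma:esparza} again, the conditions on a given definable $W$ can
be written effectively as a Presburger sentence, and so can be decided. Thus
failure of domination can also be confirmed by a search.

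For the second statement, let $x$ be the variable that is not a parameter. The
only relevant part of a certificate is $r_x=(q_1-q_2)/(x-p_x)$, which is unique
if it exists. So both conditions of Theorem~\ref{thm:main} can be checked.
\end{proof}

\begin{examples}\label{egs}
\begin{enumerate}
\item Take $T=1+T^2$ and $L=1+TL$, as at the start. The descendants of $L$ are
the monomials $T^i$ and $T^iL$. So $2L$ and $L+T$ have the same dimension, and
the certificate
\[
L-T=T\cdot(L-1-TL)-L\cdot(T-1-T^2)
\]
has $TL$ as its only term. Hence $2L\cong L+T$. On the other hand, $T=0$ and
$L=1$ solve the system in the rig $(\nat\cup\{-\infty\},\max,+)$. So $T$, $L$
and $L^7$ have different dimensions, although they are ring-theoretically
equal.

\item The system $S=1+S+T^2$, $T=1+T+S^2$ satisfies all the hypotheses of
Corollary~\ref{cor:top}, and its complex solutions are the four points
$(\pm i,\pm i)$. Hence $S^2\cong T^2$, while $S=T$ does not follow.

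\item Let $A$ be a parameter and $T=A+T^2$, the equation of trees with labelled
leaves. Then $T$ dominates every non-constant monomial. So if $q_1(A,T)$ and
$q_2(A,T)$ both contain the monomial $T$, they are rig-theoretically equal
exactly when $q_1(t-t^2,t)=q_2(t-t^2,t)$ for all complex $t$.

\item The restriction on terms cannot be omitted, even when the dimensions
agree. Let $A$ be a parameter, $L=1+AL$ and $L'=1+AL'$. We have
\[
L'-L=L\cdot(L'-1-AL')-L'\cdot(L-1-AL),
\]
so $L+LL'\cong L'+LL'$. The polynomials $2L+L'$ and $L+2L'$ are also
ring-theoretically equal and of the same dimension. But
by~\eqref{eq:dominate} they dominate no multiple of $L^2$, $LL'$ or $L'^2$. A
certificate as in Theorem~\ref{thm:main} would therefore have
$r_L,r_{L'}\in\integers[A]$. Comparing coefficients of $L$ would give
$(1-A)r_L=1$, which is impossible.
\end{enumerate}
\end{examples}

\section{Sharpness}
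\label{sec:limits}

Ring-theoretic equality is decidable by Gr\"obner bases, and we have just seen
that equality of dimension is decidable. One might therefore hope to replace the
second condition of Theorem~\ref{thm:main} by something that can always be
checked. This is impossible, even for ordinary mutually recursive data types,
inhabited and without parameters.

Both proofs in this section use an observation going back to
Post~\cite{Post}: for a deterministic machine, allowing steps to be taken
backwards does not change which configurations can reach a halting one.

\begin{thm}\label{thm:undecidable}
There is a system, in which every variable has $1$ as a descendant, for which
rig-theoretic equality is undecidable.
\end{thm}
\begin{proof}
By Minsky~\cite{Minsky}, there is a deterministic machine with two counters for
which it is undecidable whether a given configuration leads to the halting
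state $s_0$ with both counters empty. Let $V$ consist of its states and two
further variables $a,b$. Write configurations as monomials $sa^ib^j$. We
describe the program by triples $(u_k,u_k',V_k)$, where $u_k$ and $u'_k$ are
monomials in $V_k\subseteq V$. An instruction at $s$ to increase counter $c$ and
go to $s'$ gives $(s,s'c,V)$. An instruction at $s$ to decrease $c$ and go to
$s'$, or go to $s''$ if $c$ is empty, gives $(sc,s',V)$ and
$(s,s'',V\setminus\{c\})$.

Join $wu_k$ to $wu_k'$ for every monomial $w$ in $V_k$. The edges meeting
configurations are exactly the steps of the machine. So a configuration
$\gamma$ leads to $s_0$ if and only if it is connected to $s_0$, that is, if and
only if
\begin{equation}\label{eq:subrings}
\gamma-s_0\in\sum_k(u_k-u_k')\,\integers[V_k].
\end{equation}

Add variables $n$ and $z_k$, put $\Sigma_k=n+\sum_{y\in V_k}y$, and take the
system
\begin{align*}
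n&=1+2n,\\
y&=y+1+n\qquad(y\in V),\\
z_k&=z_k+u_k+nu_k'+(1+n)z_k\Sigma_k.
\end{align*}
Every variable has $1$ as a descendant. The descendants of $z_k$ are the
monomials $w$ and $z_kw$, with $w$ a monomial in $V_k\cup\{n\}$. Each $p_x$
contains $x$, so every expansion of a monomial contains that monomial.
By~\eqref{eq:dominate}, the monomials dominated by $q=\sum_kz_k$ are therefore
just these descendants. They include all configurations, so $q+\gamma$ and
$q+s_0$ have the same dimension as $q$.

We claim that $q+\gamma=q+s_0$ in $R$ if and only if~\eqref{eq:subrings} holds.
In a certificate whose terms are dominated by $q$, each $r_{z_k}$ involves only
$V_k\cup\{n\}$. Putting $n=-1$ and all $z_k=0$ then gives~\eqref{eq:subrings}.
Conversely, for a monomial $w$ in $V_k$,
\[
w(u_k-u_k')=w\cdot(p_{z_k}-z_k)-w(u_k'+z_k\Sigma_k)\cdot(p_n-n),
\]
and the terms here are dominated by $q$. The claim follows from
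Theorem~\ref{thm:main}.
\end{proof}

We do not know the least number of equations for which this can happen.

The one assumption of~\cite{FL} that we have retained is that each equation has
a variable as its left-hand side. It cannot be dropped. Under the relation
$2x=1+x+x^2$, the polynomials $x$ and $1+x^2$ are ring-theoretically equal, and
each dominates every monomial. But they are not rig-theoretically equal, since
neither side of the relation can be applied to a single monomial. In fact no
effective criterion of any kind is possible.

\begin{thm}\label{thm:onerelation}
There are $p_1,p_2\in\nat[x]$ such that equality in the rig
$\nat[x]/(p_1=p_2)$ is undecidable.
\end{thm}
\begin{proof}
We encode a Turing machine by several relations, merge them into one, and then
reduce to one variable.

\emph{The machine.} Take a deterministic Turing machine, with tape indexed by
$\integers$, whose halting problem is undecidable. We may assume that, started
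at cell $0$ on an input written from cell $0$ onwards, it never visits a
negative cell, and can halt only at cell $0$, in a state $H$ with no
instructions. Regard its tape symbols, its states and an end marker $\#$ as
variables, called \emph{letters}, and let $t$ be a further variable. A
\emph{code} is an expression
\[
\sum_{0\leq j<N}t^ja_j+t^N\#+t^hs\qquad(N\in\nat,\ h\in\integers).
\]
It denotes the configuration in state $s$ at cell $h$, with symbols $a_j$ in
cells $0,\ldots,N-1$ and blanks elsewhere.

Let $(\ell_i,r_i)$, for $0\leq i\leq k$, be the following pairs: first
$(\ell_0,r_0)=(H,H)$; then $(\#,\ \Box+t\#)$, where $\Box$ is the blank symbol;
and then $(s+a,\ t^{\pm1}s'+a')$ for each instruction, in the evident notation.
Replacing a summand $t^j\ell_i$ of a code by $t^jr_i$, or the reverse, gives a
code of the same configuration, its successor or a predecessor. Let $\kappa$ be
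a code of an initial configuration. If such replacements take $\kappa$ to a code
containing $H$, then the machine halts. If it halts, forward replacements with
$j\geq0$ take $\kappa$ to such a code.

\emph{One relation.} Add variables $c_1,c_2,h_1,h_2,g_0,\ldots,g_k$, and define
Laurent polynomials with natural coefficients by
\begin{gather*}
A=\sum_ig_i^{-1}\ell_i,\qquad B=\sum_ig_i^{-1}r_i,\qquad
D=\sum_{i\neq j}g_ig_j^{-1}\ell_j,\qquad G=\sum_ig_i,\\
P=A+c_1+c_2,\\
\begin{aligned}
Q={}&B+(1+t)\bigl(c_1+c_2+(h_1^{-1}h_2+h_2^{-1}h_1)A\bigr)\\
&+h_1^{-1}(D+c_1G)+h_2^{-1}c_2G.
\end{aligned}
\end{gather*}
A \emph{move} with multiplier $\mu$ replaces a summand $\mu P$ by $\mu Q$, or
the reverse. Let $\mathcal M$ be the set of monomials $t^jg_i$, $t^jh_1$ and
$t^jh_2$, with $j\in\integers$. Put $K=(h_1+h_2)P$ and
\[
F_1=K+\kappa+(g_0P-H),\qquad F_2=K+\kappa+(g_0Q-H).
\]
These too have natural coefficients.

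Suppose that the machine halts. Work in the additive monoid of Laurent
polynomials over $\nat$, modulo the moves with multipliers in $\mathcal M$
having $j\geq0$. Put $f_i=g_iP-\ell_i$, so that $\sum_if_i=D+(c_1+c_2)G$. Then
\[
K=(h_1+h_2)Q\geq K+tK+\sum_if_i.
\]
By induction, $K\geq K+t^jf_i$ for all $i$ and all $j\geq0$. Hence
\[
K+t^j\ell_i\ \geq\ K+t^jg_iP\ =\ K+t^jg_iQ\ \geq\ K+t^jr_i.
\]
Following the computation, we obtain $K+\kappa\geq H$. Since $g_0P=g_0Q$, it
follows that $F_1=F_2$ in this monoid.

\emph{One variable.} List the variables other than $t$ as
$w_0,\ldots,w_{d-1}$, and let $\theta$ be the substitution
$w_i\mapsto x^{5^i}$, $t\mapsto x^{5^d}$. It is injective on Laurent monomials
in which every $w_i$ has exponent between $-2$ and $2$. Choose $N_0\geq0$ so
that $p_1=x^{N_0}\theta(P)$ and $p_2=x^{N_0}\theta(Q)$ are polynomials. We claim
that the machine halts if and only if
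\begin{equation}\label{eq:onerelation}
x^{N_0}\theta(F_1)=x^{N_0}\theta(F_2)\qquad\text{in }\nat[x]/(p_1=p_2).
\end{equation}
The multipliers used above become non-negative powers of $x$, so halting
implies~\eqref{eq:onerelation}.

Conversely, \eqref{eq:onerelation} gives a chain from $\theta(F_1)$ to
$\theta(F_2)$, each step of which exchanges $x^l\theta(P)$ and $x^l\theta(Q)$
for some $l$. We lift this chain. Let $\mathcal U$ consist of the letters times
powers of $t$, together with the monomials of $\mu(P+Q)$ for
$\mu\in\mathcal M$. It contains the monomials of $F_1$ and $F_2$. Each member of
$\mathcal U$ has exactly one factor that is a letter, $c_1$ or $c_2$. Moreover,
$\theta$ is injective on $\mathcal U\cup c_1\mathcal U\cup c_2\mathcal U$.

Suppose that a step is applied to $\theta(F)$, where $F$ is a sum of members of
$\mathcal U$. Both $P$ and $Q$ contain $c_1+c_2$, so
$x^l\theta(c_1)=\theta(v_1)$ and $x^l\theta(c_2)=\theta(v_2)$ for some
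$v_1,v_2\in\mathcal U$. By injectivity $v_1c_2=v_2c_1$. Hence $v_1=\mu c_1$ and
$v_2=\mu c_2$, where $\theta(\mu)=x^l$ and $\mu$ involves only $t$, the $g_i$,
$h_1$ and $h_2$. Inspecting the occurrences of $c_1$ and $c_2$ in $P+Q$, we see
that $\mu$ lies in both
\[
\mathcal M\cup\bigcup_ih_1^{-1}g_i\mathcal M
\qquad\text{and}\qquad
\mathcal M\cup\bigcup_ih_2^{-1}g_i\mathcal M.
\]
A member of the first set outside $\mathcal M$ has exponent $-1$ in $h_1$, which
no member of the second set has. So $\mu\in\mathcal M$. By injectivity, the step
lifts to a move on $F$ with multiplier $\mu$, whose result is again a sum of
members of $\mathcal U$. Thus $F_1$ and $F_2$ are joined by moves with
multipliers in $\mathcal M$.

Call the part of a Laurent polynomial consisting of letters times powers of $t$
its \emph{visible} part. The visible part of $F_1$ is $\kappa$. The visible
parts of $t^jg_iP$ and $t^jg_iQ$ are $t^j\ell_i$ and $t^jr_i$, while multipliers
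$t^jh_1$ and $t^jh_2$ give no visible part. So along the chain, the visible part
is always a code obtained from $\kappa$ by replacements. Finally,
$F_2-F_1=g_0(Q-P)$, and $Q-P$ is not a zero divisor, so some move in the chain
has multiplier $g_0$. At that moment the visible part contains $H$. Hence the
machine halts.
\end{proof}

\end{document}
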